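\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The involution of an LLSS eightfold and zero-cycles]{A short proof of Laterveer's formula for the involution of a Lehn--Lehn--Sorger--van Straten eightfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laterveer computed the action on zero-cycles of the anti-symplectic involution $\iota$ of an LLSS eightfold birational to the Hilbert scheme $S^{[4]}$ of a K3 surface. We give a short proof of his formula. It follows formally from the linear relation $\xi+\iota(\xi)=8o$ on $S$. That relation comes from one duality of $D^b(S)$, which induces $\iota$ on ideal sheaves and, up to shift, fixes every object of a four-dimensional moduli space. The main step is a dimension count along a path of stability conditions that meets no totally semistable wall.
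\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$, and Chow groups have rational coefficients. Let $S$ be a projective K3 surface and $o\in\CH_0(S)$ its Beauville--Voisin class. For $\alpha_i\in\CH_0(S)$, let $[\alpha_1,\dots,\alpha_4]\in\CH_0(S^{[4]})$ be the push-forward of $\alpha_1\times\dots\times\alpha_4$ under the rational map $S^4\dashrightarrow S^{[4]}$. This bracket is multilinear and symmetric.

\begin{theorem}[Laterveer \cite{La}]\label{main}
Let $Z$ be a Lehn--Lehn--Sorger--van Straten (LLSS) eightfold and let $S^{[4]}\dashrightarrow Z$ be any birational map. Let $\iota$ be the birational involution of $S^{[4]}$ induced by the anti-symplectic involution of $Z$. Then for all $x,y,z,t\in S$,
\begin{equation}\label{formula}
\iota_*[x,y,z,t]=[2o-x,\;2o-y,\;2o-z,\;2o-t].
\end{equation}
In expanded form,
\begin{align*}
\iota_*[x,y,z,t]=[x,y,z,t]&-2\bigl([x,y,z,o]+[x,y,t,o]+[x,z,t,o]+[y,z,t,o]\bigr)\\
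&+4\bigl([x,y,o,o]+[x,z,o,o]+\dots+[z,t,o,o]\bigr)\\
&-8\bigl([x,o,o,o]+\dots+[t,o,o,o]\bigr)+16[o,o,o,o].
\end{align*}
\end{theorem}

\subsection*{Known proofs}
Laterveer first constructs a summand of the motive of $Z$ from the underlying cubic fourfold. This uses Voisin's rational map, the Shen--Vial decomposition for the variety of lines, and the Franchetta property for the square of the cubic. It gives the action of $\iota$ on one piece of Voisin's orbit filtration. He reaches the other pieces through Vial's multiplicative Chow--K\"unneth decomposition, Rie\ss's theorem, and a hard Lefschetz theorem for Chow groups. (This last step uses that $\iota$ preserves the summand $A^2_{(2)}$ of $\CH^2$, a point for which I have not found an argument in \cite{La}.)

A second proof can be assembled from the work of Li, Yu and Zhang \cite{LYZ}, recently extended by Chen and Li \cite{CL}. It has four ingredients:
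\begin{itemize}
\item the lifting of birational automorphisms to derived (anti-)equivalences;
\item Huybrechts' theorem \cite{Hu} that the action of an equivalence on cohomology determines its action on Chow groups;
\item Bloch's conjecture for equivalences acting as reflections;
\item the Marian--Zhao theorem \cite{MZ} on zero-cycles of moduli spaces.
\end{itemize}
Yoshioka \cite{Yo} also proves a lifting theorem for Hilbert schemes, when $S$ has no $(-2)$-curves. The difficulty in lifting comes from totally semistable walls, where every object is destabilized and the functor has to be corrected \cite{BM2,Yo}.

\subsection*{What is new}
Only the proof is new. Its main point is Lemma~\ref{wall}. If the real part of the central charge is kept equal to the Mukai vector of an ideal sheaf, then a short dimension count shows that the ideal sheaves remain stable outside codimension two. No correction of the functor is needed, in any Picard rank.

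As a result, the functor that induces $\iota$ also fixes a stability condition, and its action on Chow groups can be read off directly. So we need neither a general lifting theorem nor Huybrechts' comparison theorem. The device of lifting a reflection to a functor that fixes a stability condition, and letting it act on the moduli space of the reflected class, is due to Li--Yu--Zhang \cite[\S\S2--3]{LYZ}. Finally, an identity of symmetric functions, in the spirit of \cite[\S2]{V2}, replaces both the Marian--Zhao theorem and the multiplicative structure of the Chow ring. No motives, filtrations or spreading arguments occur.

We do use the standard theory of stability conditions on K3 surfaces. The results we quote are listed in the next section. None of them concerns the action of an automorphism or a functor on Chow groups.

\section{Standard facts}

Put $X=S^{[4]}$. Let $\Lambda=H^*(S,\ZZ)$ be the Mukai lattice and $N$ its algebraic part, an even lattice of signature $(2,\rho)$. The \emph{class} of $E\in D^b(S)$ is its Mukai vector $\ch(E)\sqrt{\td_S}\in N$. For $E,F$ of classes $a,b$ we have $\chi(E,F)=-\la a,b\ra$. The ideal sheaves $I_\xi$, $\xi\in X$, have class $v=(1,0,-3)$, and $v^2=6$.

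Let $\Stab$ be Bridgeland's distinguished component of the space of stability conditions. We write the central charge of $\sigma$ as $\la\Omega_\sigma,-\ra$, with $\Omega_\sigma\in N_\CC$. Call $\sigma$ \emph{$u$-generic} if the charges of $a$ and $u$ are linearly independent over $\RR$ for all $a\in N\setminus\QQ u$. Call it \emph{very general} if it is $u$-generic for all $u\ne0$ in $N$. Very general points are dense.

An \emph{anti-autoequivalence} $\Phi$ is an autoequivalence composed with the derived dual. It sends $\sigma$ to a stability condition $\Phi\sigma$: if $E$ is $\sigma$-stable of phase $\phi$, then $\Phi(E)$ is $\Phi\sigma$-stable of phase $-\phi$. Thus $\Omega_{\Phi\sigma}=\Phi_*\overline{\Omega}_\sigma$.

\smallskip
\noindent\textbf{(A) The covering theorem and derived Torelli.}
The vectors $\Omega\in N_\CC$ whose real and imaginary parts span a positive definite plane form two connected components, exchanged by conjugation. The map $\sigma\mapsto\Omega_\sigma$ is a Galois covering from $\Stab$ onto the set of vectors in one component that are orthogonal to no $(-2)$-class of $N$. Its deck transformations are induced by autoequivalences acting trivially on $\Lambda$ \cite[Theorem 1.1 and \S13]{Br}. Every Hodge isometry of $\Lambda$ that exchanges the two components is induced by an anti-autoequivalence preserving $\Stab$ (\cite[Proposition 7.9]{Ha} and \cite[Proposition 2.11]{BM2}).

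\smallskip
\noindent\textbf{(B) Moduli spaces} (\cite{BM1}; see also \cite[\S\S2--3]{BM2}).
Stability is open in families. Let $u\in N$ be primitive with $u^2>0$, and let $\sigma$ be $u$-generic. The semistable objects of class $u$ and fixed phase are stable. They form a projective hyperk\"ahler variety $M_\sigma(u)$ of $K3^{[n]}$-type and dimension $u^2+2$. The point $\sigma$ lies in an open chamber on which this set of objects is constant. For $u=v$ there is a chamber where the objects are the $I_\xi$, so that $M_\sigma(v)=X$.

Let $\mathcal E$ be a quasi-universal family of similitude $k$ on $M=M_\sigma(u)$. Let $\kappa(\mathcal E)$ be the K\"unneth component of $\frac1k\ch(\mathcal E)\sqrt{\td_S}$ in $H^2(M,\QQ)\otimes\Lambda$. Mukai's map
\[
\theta\colon\Lambda\supset u^\perp\longrightarrow H^2(M,\ZZ),\qquad \theta(a)=\pm\la\kappa(\mathcal E),a\ra,
\]
is a Hodge isometry independent of $\mathcal E$. The sign convention can be chosen so that $\theta(\operatorname{Im}\Omega_\sigma)$ is ample when the phase is $0$. We identify $H^2(X,\ZZ)$ with $v^\perp$ by $\theta$.

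\smallskip
\noindent\textbf{(C) The movable cone} (Markman \cite{Ma}; in this form \cite[Theorem 12.3]{BM2}).
Let $\mathcal C$ be the interior of the movable cone of $X$. It is convex and its elements have positive square. No $D\in\mathcal C$ is orthogonal to a class $a\in N$ with
\[
(a^2,\la v,a\ra)\in\{(-2,0),\ (0,1),\ (0,2)\}.
\]

\smallskip
\noindent\textbf{(D) Faithfulness} (\cite[Proposition 10]{Be}, \cite[Theorem 2.1]{HT}).
The group of birational automorphisms of a projective hyperk\"ahler variety of $K3^{[n]}$-type acts faithfully on $H^2$. (An element of the kernel fixes an ample class, so it is biregular.)

\smallskip
\noindent\textbf{(E) Zero-cycles on $S$.}
Products of divisors lie in $\QQ o$, and $(x-o)\times(x-o)=0$ in $\CH_0(S\times S)$ for all $x\in S$ \cite[Theorem 1 and Proposition 3.2]{BV}. If $\Ext^1(E,E)=0$, then $c_2(E)\in\QQ o$. If $M_\sigma(u)$ is as in (B) and has dimension $2d$, then the cycles $c_2(E)$, $E\in M_\sigma(u)$, are exactly the cycles $x_1+\dots+x_d+ko$ with $x_i\in S$, where $k$ is fixed by the degree. For these two statements see \cite[Theorem 0.1 and \S0.4]{SYZ}, which builds on \cite{Hu,OG,V1}.

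\smallskip
\noindent\textbf{(F) The LLSS involution} (\cite{LPZ}; \cite[Introduction]{FMOS}).
The eightfold $Z$ has an ample class of Beauville--Bogomolov square $2$. The involution fixes this class and acts as $-1$ on its orthogonal complement.

\smallskip
This is all we use about $Z$. The birational map $X\dashrightarrow Z$ is an isomorphism in codimension one and induces a Hodge isometry on $H^2$. So (F) gives a class $h\in N\cap v^\perp$ with
\begin{equation}\label{h}
h\in\mathcal C,\qquad h^2=2,\qquad \iota^*=-s|_{v^\perp},\qquad\text{where } s(a)=a-\la h,a\ra h .
\end{equation}

\section{Ideal sheaves stay stable}

From now on $M_\tau(v)$ refers to objects of phase close to $0$. We say that two such moduli spaces \emph{agree in codimension one} if the objects they have in common form, in each of them, an open set whose complement has codimension at least two. This is an equivalence relation.

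\begin{lemma}\label{wall}
Let $\sigma\in\Stab$ have $\Omega_\sigma=v+iD$ with $D\in\mathcal C$. Then $M_\tau(v)$ and $M_{\tau'}(v)$ agree in codimension one for all very general $\tau,\tau'$ close enough to $\sigma$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{ineq}
a^2+3\le\la v,a\ra\qquad\text{for all } a\in N\cap D^\perp\text{ with } 0<\la v,a\ra<6 .
\end{equation}
The space $D^\perp\subset N_\RR$ has signature $(1,\rho)$ and contains $v$, so $6a^2\le\la v,a\ra^2$. As $a^2$ is even, \eqref{ineq} can fail only if $(a^2,\la v,a\ra)$ is $(0,1)$, $(0,2)$, $(2,4)$ or $(4,5)$. Fact (C) excludes the first two cases. Applied to $v-a$, it excludes the last two.

Let $E\in M_\tau(v)$ be not $\tau'$-stable, and hence not $\tau'$-semistable. Let $E_1,\dots,E_m$, $m\ge2$, be its Harder--Narasimhan factors for $\tau'$, of classes $a_1,\dots,a_m$. The $E_j$ have bounded mass and phases close to $0$. By the support property, the $a_j$ lie in a finite set independent of $E,\tau,\tau'$, and their charges are bounded away from $0$ (cf.\ \cite[\S9]{Br}). So for $\tau,\tau'$ close enough to $\sigma$, the $\sigma$-charge of each $a_j$ is real and positive. That is,
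\[
\la D,a_j\ra=0,\qquad \la v,a_j\ra>0,\qquad\text{and}\qquad\sum_j\la v,a_j\ra=6 .
\]

We count dimensions of stacks, that is, moduli minus automorphisms. Let $d_j$ be the dimension of the stack of $\tau'$-semistable objects of class $a_j$. Since $\tau'$ is very general, the classes of the stable factors of such an object are positive rational multiples of $a_j$. They have square at least $-2$.
\begin{itemize}
\item Suppose $a_j^2\ge0$. By \eqref{ineq}, each stable factor has pairing at least $3$ with $v$. Since $\la v,a_j\ra\le5$, there is only one factor. The object is stable, and $d_j=a_j^2+1$.
\item Suppose $a_j^2<0$. The stable factors all have the same class, of square $-2$. So they are rigid, and any two are isomorphic because $\chi=2$. The object is $F^{\oplus k}$ for a unique stable $F$, and $d_j=-k^2=a_j^2/2$.
\end{itemize}
In both cases, using \eqref{ineq} in the first,
\[
d_j-\tfrac12a_j^2\le\tfrac12\bigl(\la v,a_j\ra-1\bigr).
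\]

Let $F_{j-1}$ be the step of the filtration with factors $E_1,\dots,E_{j-1}$. It lies in a common heart with $E_j$, and $\Ext^2(E_j,F_{j-1})=\Hom(F_{j-1},E_j)^*=0$. Hence the stack of extensions of $E_j$ by $F_{j-1}$ has dimension
\[
\dim\Ext^1(E_j,F_{j-1})-\dim\Hom(E_j,F_{j-1})=\la a_j,\,a_1+\dots+a_{j-1}\ra .
\]
The objects $E$ of type $(a_1,\dots,a_m)$ therefore form a stack of dimension at most
\[
\sum_jd_j+\sum_{j<l}\la a_j,a_l\ra=\frac{v^2}2+\sum_j\Bigl(d_j-\frac{a_j^2}2\Bigr)\le3+\frac{6-m}2\le5 .
\]
There are finitely many types, and the stack of all $\tau$-stable objects of class $v$ has dimension $v^2+1=7$. So the objects that are not $\tau'$-stable have codimension at least two in $M_\tau(v)$. The same holds with $\tau$ and $\tau'$ exchanged.
\end{proof}

\begin{proposition}\label{path}
There is $\sigma\in\Stab$ with $\Omega_\sigma=v+ih$ such that $M_\tau(v)$ agrees with $X$ in codimension one for all very general $\tau$ near $\sigma$.
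\end{proposition}

\begin{proof}
Take a very general $\tau_0$ in the chamber where $M_{\tau_0}(v)=X$, and write $\Omega_{\tau_0}=w+iD$. Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\RR)$, we may assume that the $I_\xi$ have phase $0$ and that $w\perp D$. Then $D\perp v$ and $\la w,v\ra>0$. By (B), $D$ is ample, so $D\in\mathcal C$. Since $\tau_0$ is very general, $N\cap D^\perp=\ZZ v$. Consider the path made of the two segments
\[
w+iD\ \longrightarrow\ v+iD\ \longrightarrow\ v+ih .
\]

On the first segment the real part stays in one half of the positive cone of $D^\perp$, and $D$ is orthogonal to no $(-2)$-class. By (A), this segment lifts to a path in $\Stab$ starting at $\tau_0$. Every point of the lift is $v$-generic, because $N\cap D^\perp=\ZZ v$. So the lift stays in the chamber of $\tau_0$.

On the second segment the imaginary part stays in $\mathcal C$. By (C) and (A), this segment also lifts. Let $\sigma$ be the endpoint. Cover the lifted segment by a finite chain of overlapping open sets on which Lemma~\ref{wall} holds. Each overlap contains very general points, so the result follows by transitivity.
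\end{proof}

\section{One functor acting on two moduli spaces}

Let $\sigma$ be as in Proposition~\ref{path}. The reflection $s$ of \eqref{h} is a Hodge isometry of $\Lambda$ that exchanges $v+ih$ and $v-ih$. By (A), it is induced by an anti-autoequivalence $\Phi$ preserving $\Stab$. We have $\Omega_{\Phi\sigma}=s(v-ih)=\Omega_\sigma$. After composing $\Phi$ with a deck transformation, we may therefore assume
\[
\Phi_*=s,\qquad\Phi\sigma=\sigma .
\]

Choose $w\in N_\RR$ close to $v$ with $N\cap w^\perp=\ZZ h$; a very general $w\in h^\perp$ will do. Let $\sigma'$ be the stability condition close to $\sigma$ with $\Omega_{\sigma'}=w+ih$. It is $h$-generic. Moreover $\Phi\sigma'=\sigma'$, since both are close to $\sigma$ and they have the same central charge. Let $M=M_{\sigma'}(h)$ be the fourfold of stable objects of class $h$ and phase $1/2$.

\begin{proposition}\label{two}
\textup{(i)} $\Phi(I_\xi)\cong I_{\iota(\xi)}$ for general $\xi\in X$.

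\textup{(ii)} $\Phi(E)[1]\cong E$ for all $E\in M$.
\end{proposition}

\begin{proof}
Applying an autoequivalence $\Psi$ fibrewise to a family $\mathcal E$ replaces $\kappa(\mathcal E)$ by $(1\otimes\Psi_*)\kappa(\mathcal E)$, by Grothendieck--Riemann--Roch. For an anti-autoequivalence there is an extra sign, because dualizing acts by $-1$ on $H^2$ of the base. So if an anti-autoequivalence $\Psi$ induces a birational self-map $g$ of a moduli space as in (B), outside a subset of codimension at least two, then
\begin{equation}\label{sign}
g^*\theta(\Psi_*a)=-\theta(a)\qquad(a\in u^\perp).
\end{equation}
Here we use that removing such a subset does not change $H^2$.

(i) Let $\tau$ be very general and close to $\sigma$. Then so is $\Phi\tau$. Since $s(v)=v$, the functor $\Phi$ induces an isomorphism $M_\tau(v)\to M_{\Phi\tau}(v)$. Both spaces agree with $X$ in codimension one. Hence there is a birational self-map $g$ of $X$ with $\Phi(I_\xi)\cong I_{g(\xi)}$ outside codimension two. By \eqref{sign} and \eqref{h}, $g^*=-s|_{v^\perp}=\iota^*$. By (D), $g=\iota$.

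(ii) For $E\in M$, the object $\Phi(E)$ is $\sigma'$-stable of class $-h$ and phase $-1/2$. So $\Psi=[1]\circ\Phi$ induces an automorphism $g$ of $M$. On $h^\perp$ we have $\Psi_*=-s=-\mathrm{id}$. By \eqref{sign}, $g^*=\mathrm{id}$, and by (D), $g=\mathrm{id}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{The linear relation}
The functor $\Phi$ acts linearly on $K_0(S)_\QQ$, which we identify with $\CH^*(S)$ by the Chern character. Write
\[
\CH^*(S)=R\oplus A,\qquad R=\CH^0(S)\oplus\CH^1(S)\oplus\QQ o,
\]
where $A$ is the group of zero-cycles of degree $0$.

By (E), $R$ is spanned by Chern characters of line bundles and contains the Chern character of every rigid object. Since $\Phi$ sends line bundles to rigid objects, it preserves $R$. Now $R$ injects into cohomology, and the element $1-4o\in R$ has Mukai vector $v=s(v)$. Hence $\Phi(1-4o)=1-4o$.

By Proposition~\ref{two}(ii), $\Phi$ acts as $-1$ on $\ch(E)-\ch(E')=c_2(E')-c_2(E)$ for all $E,E'\in M$. By (E), these differences include $x-o$ for every $x\in S$. Hence $\Phi=-1$ on $A$.

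Write $\xi$ also for the zero-cycle of $\xi\in X$, so that $\ch(I_\xi)=(1-4o)-(\xi-4o)$. Applying $\Phi$ and using Proposition~\ref{two}(i), we obtain for general $\xi$
\begin{equation}\label{linear}
\iota(\xi)-4o=-(\xi-4o)\qquad\text{in }\CH_0(S).
\end{equation}

\subsection*{From $S$ to $S^{[4]}$}
Let $B$ be the symmetric algebra of the vector space $\CH_0(S)$, modulo the relations $(x-o)^2=0$ for $x\in S$. By (E), the bracket factors through the degree $4$ part of $B$.

Let $x_1,\dots,x_4\in S$ and put $\alpha=\sum_j(x_j-o)$. Since each $x_j-o$ has square zero, their $k$-th elementary symmetric function is $\alpha^k/k!$. Therefore, in $B$,
\begin{equation}\label{exp}
\prod_{j=1}^4\bigl(o\pm(x_j-o)\bigr)=\sum_{k=0}^4\frac{(\pm\alpha)^k}{k!}\,o^{4-k}.
\end{equation}

Now let $\xi=\{x_1,\dots,x_4\}$ be general and write $\iota(\xi)=\{y_1,\dots,y_4\}$. By \eqref{linear}, $\sum_j(y_j-o)=-\alpha$. Apply \eqref{exp} to the $y_j$ with the plus sign and to the $x_j$ with the minus sign. The right-hand sides coincide, so
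\[
y_1y_2y_3y_4=\prod_{j=1}^4(2o-x_j).
\]
This proves \eqref{formula} for $(x,y,z,t)$ in a dense open subset of $S^4$.

Both sides of \eqref{formula} are the values at $(x,y,z,t)$ of homomorphisms $\CH_0(S^4)\to\CH_0(X)$ induced by correspondences. The group $\CH_0(S^4)$ is generated by the points of any dense open subset. Hence \eqref{formula} holds for all $x,y,z,t\in S$. \qed

\smallskip
By multilinearity, \eqref{formula} says that $\iota_*$ multiplies $[\alpha_1,\dots,\alpha_j,o,\dots,o]$ by $(-1)^j$ whenever $\alpha_1,\dots,\alpha_j\in A$. This is the other form of the theorem in \cite{La}: $\iota_*=(-1)^j$ on $A^8_{(2j)}(S^{[4]})$.

\end{document}
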